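\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Sharp eigenvalue bounds for graphs of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $k$-edge-connected irregular graph with $n$ vertices, maximum degree $\Delta\geq2k$, and spectral radius $\mu$. We show that, for fixed $k$ and $\Delta$,
\[
\Delta-\mu\geq(1-o(1))\frac{k(\Delta-k)\pi^{2}}{4n^{2}}.
\]
The constant is best possible unless $\Delta$ is even and $k$ is odd, in which case $k$ may be raised by one. We also find sharp bounds of this kind for vertex connectivity and for the algebraic connectivity $a(G)$. In particular, every $k$-connected graph satisfies
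\[
a(G)\geq2-2\cos\frac{\pi k}{n},
\]
and equality is attained whenever $k$ divides $n$.

These results strengthen inequalities of Fiedler and of Chen and Hou. The case $k=1$ gives a short proof of a recently settled conjecture of Liu.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We set $[n]=\{1,\ldots,n\}$ and $x_{+}=\max\{x,0\}$. For a graph $G$, we denote by $e(G)$ its number of edges, by $\mu(G)$ its largest adjacency eigenvalue, and by $a(G)$ the second smallest eigenvalue of its Laplacian $L$.

How small can $\Delta-\mu(G)$ be if $G$ is a connected irregular graph of order $n$ and maximum degree $\Delta$? In terms of the diameter $D$, Nikiforov \cite{Nik} gave the lower bound $1/((D+2)n)$, which Cioab\u{a} \cite{Cio} raised to $1/(Dn)$. For fixed $\Delta\geq3$, Liu \cite{Liu} conjectured that the minimum is asymptotic to $(\Delta-1)\pi^{2}/(4n^{2})$ for odd $\Delta$, and to $(\Delta-2)\pi^{2}/(2n^{2})$ for even $\Delta$. This was proved by Zhu \cite{Zhu} and by Cha and Shan \cite{ChSh}; for odd $\Delta$ see also \cite{FKC,HuYa}.

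The graphs attaining these values have many cut vertices, and much less is known about better connected graphs. For $k$-connected $G$, the bound of Chen and Hou \cite{ChHo14} is essentially
\[
\frac{1}{\Delta-\mu(G)}<\frac{n}{n\Delta-2e(G)}+\frac{n^{2}}{k^{2}}.
\]
We show that the last term should have order $n^{2}/(k\Delta)$, even for $k$-edge-connected graphs, and we find its coefficient. For $1\leq k\leq d$, put
\[
\gamma_{e}(k,d)=\begin{cases}k(d-k)&\text{if }d\geq2k,\\ k(d/2-C)&\text{otherwise,}\end{cases}
\qquad
\gamma_{v}(k,d)=\begin{cases}k(d-1)&\text{if }d\geq24k,\\ k(d-C)&\text{otherwise.}\end{cases}
\]
Here $C$ is a sufficiently large absolute constant. Statements involving these numbers are made only when they are positive.

\begin{theorem}\label{th1}
Let $G$ be an irregular graph of order $n$ and maximum degree $\Delta$. If $G$ is $k$-edge-connected and $\gamma=\gamma_{e}(k,\Delta)$, or $G$ is $k$-connected and $\gamma=\gamma_{v}(k,\Delta)$, then
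\begin{equation}
\frac{1}{\Delta-\mu(G)}\leq\frac{n}{n\Delta-2e(G)}+\frac{4(n+11\Delta)^{2}}{\pi^{2}\gamma}.\label{in1}
\end{equation}
In the first case, if $\Delta$ is even and $k$ is odd, we may take $\gamma=\gamma_{e}(k+1,\Delta)$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $k\geq1$ and $\Delta\geq3$. Let $k^{\ast}=k+1$ if $\Delta$ is even and $k$ is odd, and $k^{\ast}=k$ otherwise. If $\Delta\geq2k^{\ast}$, the minimum of $\Delta-\mu(G)$ over the $k$-edge-connected irregular graphs of order $n$ and maximum degree $\Delta$ is
\[
\frac{k^{\ast}(\Delta-k^{\ast})\pi^{2}}{4n^{2}}+O(n^{-3}).
\]
If $\Delta\geq24k$ and $k^{\ast}=k$, the minimum over the $k$-connected ones is
\[
\frac{k(\Delta-1)\pi^{2}}{4n^{2}}+O(n^{-3}).
\]
\end{corollary}

The corresponding question for $a(G)$ goes back to Fiedler \cite{Fie}, who proved that $a(G)\geq k(2-2\cos(\pi/n))$ for $k$-edge-connected graphs. In their proofs of the Aldous--Fill conjecture, Abdi and Ghorbani \cite{AbGh1,AbGh2} and Zhu \cite{Zhu} found the asymptotic minimum of $a(G)$ for connected graphs. It is $(\delta-1)\pi^{2}/n^{2}$ for fixed minimum degree $\delta\geq3$, and $2(\delta-2)\pi^{2}/n^{2}$ for regular graphs of even degree $\delta\geq4$. Zhu also proved that $a(G)\geq(8-o(1))k\delta/n^{2}$ for $k$-edge-connected $\delta$-regular graphs, when $k$ is fixed and $\delta\rightarrow\infty$. The next bound is uniform in all three parameters.

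\begin{theorem}\label{th2}
Let $G$ have order $n$ and minimum degree $\delta$. If $G$ is $k$-edge-connected and $\gamma=\gamma_{e}(k,\delta)$, or $G$ is $k$-connected and $\gamma=\gamma_{v}(k,\delta)$, then
\begin{equation}
a(G)\geq\frac{\gamma\pi^{2}}{(n+16\delta)^{2}}.\label{in2}
\end{equation}
For $\delta\geq3$, the values $k(\delta-k)$ and $k(\delta-1)$ of $\gamma$ are best possible. The other two values are best possible up to a factor $1+O(1/\delta)$.
\end{theorem}

Since $\delta\geq k$, the coefficient $k$ in Fiedler's bound can thus be replaced, for large $n$, by $k^{2}/2-O(k)$. For vertex connectivity there is an exact inequality.

\begin{theorem}\label{th3}
Every $k$-connected graph $G$ of order $n$ satisfies
\begin{equation}
a(G)\geq2-2\cos\frac{\pi k}{n}.\label{in3}
\end{equation}
Equality holds for the Cartesian product of $K_{k}$ and any path with at least two vertices.
\end{theorem}

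The case $k=1$ is due to Fiedler, and $k=2$ to Yu et al.\ \cite{Yu}. For general $k$, Chen and Hou \cite{ChHo15} gave a bound which is about $2k^{2}/n^{2}$ for sparse graphs.

Section \ref{Prel} constructs a test function and derives from it a Faber--Krahn inequality. Section \ref{Pf} contains the proofs of (\ref{in1})--(\ref{in3}). The graphs in Section \ref{Ex} complete the proofs of Corollary \ref{cor} and Theorem \ref{th2}.

\section{\label{Prel}Preliminary results}

Fix $1\leq k\leq\delta$, and set $N=\delta+1$ and $h=\delta/2+1$. Let $G$ be a graph on $[n]$. Write $E_{j}$ for the set of edges $uv$ with $u\leq j<v$, and let $c_{j}=|E_{j}|$. Let $J\subset[n-1]$ be an interval such that all vertices $v\leq\max J$ have degree at least $\delta$. We consider two situations:

\medskip
(E) $c_{j}\geq k$ for all $j\in J$, and $\gamma=\gamma_{e}(k,\delta)$;

(V) $E_{j}$ contains $k$ disjoint edges for all $j\in J$, and $\gamma=\gamma_{v}(k,\delta)$.
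\medskip

At least $s(N-s)$ edges leave any set of $s$ vertices of degree at least $\delta$. Hence, as in \cite{AbGh1,Zhu}, for $i,j\in J$ and $s=|i-j|$,
\begin{equation}
c_{i}+c_{j}\geq s(N-s)+2|E_{i}\cap E_{j}|.\label{cut}
\end{equation}
Under (V) we also have $|E_{i}\cap E_{j}|\geq(k-s)_{+}$.

Given a nondecreasing $\varphi:\mathbb{Z}\rightarrow\mathbb{R}$, call $\varphi(v)-\varphi(u)$ the \emph{length} of the pair $u<v$. A \emph{placement} of $E_{j}$ is obtained by moving its left vertices to distinct integers $\leq j$ and its right vertices to distinct integers $>j$. It consists of $c_{j}$ distinct pairs. Let $\Phi_{j}(\varphi)$ be the least total length of a placement. If $l_{1}\geq l_{2}\geq\cdots$ and $r_{1}\geq r_{2}\geq\cdots$ are the left and right degrees of $E_{j}$, continued by zeros, then rearrangement gives
\begin{equation}
\Phi_{j}(\varphi)=\sum_{s\geq1}r_{s}\varphi(j+s)-\sum_{s\geq1}l_{s}\varphi(j+1-s).\label{Phi}
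\end{equation}

The following proposition is our main tool.

\begin{proposition}\label{key}
Under either (E) or (V), there is a nondecreasing $\varphi:\mathbb{Z}\rightarrow\mathbb{R}$ such that $|\varphi(v)-v|\leq\delta/2$ for all $v$, and $\Phi_{j}(\varphi)\geq\gamma$ for all $j\in J$.
\end{proposition}

We shall treat each cut separately and then take a maximum, as in Perron's method for subharmonic functions. For $\beta:\mathbb{Z}\rightarrow\mathbb{R}$, put
\[
\varphi_{\beta}(v)=v+\frac{\beta(v)-\beta(v-1)}{2}.
\]
Call $\beta$ \emph{admissible} if $\beta\geq0$, $|\beta(v)-\beta(v-1)|\leq\delta$ for all $v$, and $\varphi_{\beta}$ is nondecreasing.

\begin{lemma}\label{max}
Let $\beta_{p}$, $p\in J$, be admissible. Suppose that, whenever $p,j\in J$ and either $j=p$ or $\beta_{p}(j)>0$, there is $q\in J$ with $\beta_{q}(j)=\beta_{p}(j)$ and $\Phi_{j}(\varphi_{\beta_{q}})\geq\gamma$. Then the conclusion of Proposition \ref{key} holds.
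\end{lemma}

\begin{proof}
Let $\beta=\max_{p}\beta_{p}$. Monotonicity of $\varphi_{\beta}$ means that $\beta(v)+v^{2}$ is convex, so $\beta$ is admissible. Summing (\ref{Phi}) by parts, we get
\begin{align*}
\Phi_{j}(\varphi_{\beta})=\Phi_{j}(\mathrm{id})&+\frac12\sum_{s\geq1}(r_{s}-r_{s+1})(\beta(j+s)-\beta(j))\\
&+\frac12\sum_{s\geq1}(l_{s}-l_{s+1})(\beta(j-s)-\beta(j)),
\end{align*}
and the same identity holds for each $\beta_{q}$. Given $j\in J$, choose $p$ with $\beta_{p}(j)=\beta(j)$, taking $p=j$ if $\beta(j)=0$. Let $q$ be as in the hypothesis. Since $\beta\geq\beta_{q}$ with equality at $j$, the identity yields $\Phi_{j}(\varphi_{\beta})\geq\Phi_{j}(\varphi_{\beta_{q}})\geq\gamma$.
\end{proof}

Call an admissible $\beta$ a \emph{$\gamma$-barrier at $p$} if $\Phi_{j}(\varphi_{\beta})\geq\gamma$ for $j=p$ and for all $j\in J$ with $\beta(j)>0$. A $\gamma$-barrier at every $p\in J$ suffices for Lemma \ref{max}.

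In the constructions below we translate the labels so that $p=0$, and write $c=c_{0}$, $\varphi=\varphi_{\beta}$ and $\Phi_{j}=\Phi_{j}(\varphi)$. When estimating $\Phi_{j}$, a pair always means $u\leq j<v$. If $\beta$ is even, then $\varphi(1-v)=1-\varphi(v)$, and by symmetry we need only treat $j\geq0$.

\begin{lemma}\label{edge}
If $\delta\geq2k$, $p\in J$ and $c_{p}\geq k$, then there is a $k(\delta-k)$-barrier at $p$.
\end{lemma}

\begin{proof}
Note that $k(\delta-k)\leq\lfloor\delta^{2}/4\rfloor$. Also, $c_{j}\geq j(N-j)-c$ for positive $j\in J$, by (\ref{cut}). In the first two cases we take
\[
\beta(i)=\bigl(|i|(N-|i|)-2c\bigr)_{+}.
\]
Admissibility will be evident from the listed values of $\varphi$.

\medskip\textbf{Case 1.} $c\leq\delta/2$

Here $\varphi(1)=h-c$, $\varphi=h$ on $[2,\delta]$, $\varphi(N)=h+c$, and $\varphi(v)=v$ for $v>N$.

For $j=0$, the pair $(0,1)$ has length $N-2c$ and all others have length at least $N-c$. So $\Phi_{0}\geq c(N-c)-c=c(\delta-c)$.

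For $1\leq j\leq\delta$, exactly $(j-1)(\delta-j)=j(N-j)-\delta$ pairs lie in $[2,\delta]$, and all others have length at least $c$. A placement has at least $\delta-c$ of the latter, so again $\Phi_{j}\geq c(\delta-c)\geq k(\delta-k)$.

\medskip\textbf{Case 2.} $\delta/2<c\leq\delta-2$

Put $\varepsilon=c-\delta/2$. Now $\delta\geq5$, $\varphi(1)=1$, $\varphi(2)=h-\varepsilon$, $\varphi=h$ on $[3,\delta-1]$, $\varphi(\delta)=h+\varepsilon$, and $\varphi(v)=v$ for $v>\delta$.

For $j=0$, one pair has length $1$, three have length at least $h-\varepsilon$, and the rest have length at least $h$. Thus
\[
\Phi_{0}\geq ch-(h-1)-3\varepsilon=\delta^{2}/4+\varepsilon(\delta/2-2)\geq\delta^{2}/4.
\]

For $2\leq j\leq\delta-1$, among the $j(N-j)-\delta$ pairs in $[2,\delta]$ there are $\delta-2$ containing $2$ or $\delta$, and these have length at least $\varepsilon$. Pairs not lying in $[2,\delta]$ have length at least $\delta/2\geq\varepsilon$. Hence
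\[
\Phi_{j}\geq\varepsilon(\delta-2)+(\delta-c)\delta/2=\delta^{2}/4+\varepsilon(\delta/2-2)\geq\delta^{2}/4.
\]

\textbf{Case 3.} $c\geq\delta-1$

If $\beta=0$, exactly $s$ pairs have length $s$, and so
\begin{equation}
\Phi_{0}\geq\max\{2c-1,\ 3c-4,\ 4c-10\}.\label{zero}
\end{equation}
This is at least $\lfloor\delta^{2}/4\rfloor$ if $\delta\leq11$, so assume that $\delta\geq12$.

For an integer $1\leq m<N/2$, consider
\begin{equation}
\beta(i)=\bigl((|i|-m)(N-m-|i|)\bigr)_{+}.\label{bm}
\end{equation}
Then $\varphi=h$ on $[m+1,N-m]$, and $\varphi(v)=v$ for all other $v\geq1$. For $j=0$, all but $m^{2}$ pairs have length at least $h$. For $m<j<N-m$, all but $j(N-j)-m(N-m)$ pairs have length at least $h-m$. Therefore
\begin{equation}
\Phi_{0}\geq h(c-m^{2}),\qquad\Phi_{j}\geq(h-m)\bigl(m(N-m)-c\bigr).\label{bme}
\end{equation}
So (\ref{bm}) is a $\delta^{2}/4$-barrier whenever
\begin{equation}
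m\leq\delta/6+1\quad\text{and}\quad m^{2}+\delta/2\leq c\leq m(N-m)-3\delta/4.\label{cond}
\end{equation}

If $c\leq5\delta/4-2$, then $m=2$ satisfies (\ref{cond}). Let $c>5\delta/4-2$. If $\delta\leq15$, then $4c-10>5\delta-18\geq\delta^{2}/4$. Thus, by (\ref{zero}), we may assume that $\delta\geq16$ and $3c-4<\delta^{2}/4$. These inequalities imply
\[
c+3\delta/4\leq(\delta/6)(N-\delta/6).
\]
Hence the least positive $m$ with $m(N-m)\geq c+3\delta/4$ satisfies $3\leq m\leq\delta/6+1$. With $r=m-1$, minimality gives
\[
c-m^{2}>r(\delta-1-2r)-1-3\delta/4\geq2(\delta-5)-1-3\delta/4\geq\delta/2,
\]
and (\ref{cond}) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{max} and \ref{edge} settle (E) for $\delta\geq2k$. Two cases remain.

\medskip\textbf{Case 1.} (V) holds and $\delta\geq24k$

Here $\gamma=k(\delta-1)$. Put $e_{p}=\min\{c_{p}-k,2k\}$ for $p\in J$, and $e_{p}=2k$ for $p\notin J$. Call $p$ \emph{narrow} if $e_{p}<2k$. If $p\in J$ is not narrow, Lemma \ref{edge} with $3k$ in place of $k$ supplies a $\gamma$-barrier $\beta_{p}$. If $p$ is narrow, define
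\[
\beta_{p}(p+i)=\begin{cases}
|i|(N-|i|)-2\min\{|i|,k,N-|i|\}&\text{if }1\leq|i|\leq\delta,\\
2e_{p+i}&\text{if }i\in\{-N,0,N\},\\
0&\text{otherwise.}
\end{cases}
\]
We verify the hypothesis of Lemma \ref{max} for a narrow $p=0$ and $0\leq j\leq N$; negative $j$ are symmetric. Write $e=e_{0}$ and $e'=e_{N}$. Then $\varphi=\varphi_{\beta_{0}}$ equals $h-1$ on $[1,k]$, $h$ on $[k+1,N-k]$, and $h+1$ on $[N-k+1,N]$, except that $\varphi(1)$ is lowered by $e$ and $\varphi(N)$ is raised by $e'$. Moreover,
\[
\varphi(1)-\varphi(0)=\delta-1-2e,\qquad\varphi(N+1)-\varphi(N)=\delta/2-2e',
\]
and both differences are at least $8k$. It follows that $\beta_{0}$ is admissible, and that the following rule is valid for $1\leq j\leq\delta$.

\begin{quote}
Give the $j(N-j)$ pairs in $[1,N]$ weights in $[0,w]$, where $w\leq8k$, not exceeding their lengths and with sum $T$. Then, for $d\geq0$, any $j(N-j)-d$ or more distinct pairs have total length at least $T-dw$.
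\end{quote}

Let $j=0$. The $k$ disjoint edges have total length at least $k(\delta-1)-2e$ in any placement. The other $e$ edges have length at least $2$ each, so $\Phi_{0}\geq\gamma$.

Let $1\leq j<k$. Any placement has $k-j$ disjoint pairs with left end $\leq0$, and their total length is at least $(k-j)(\delta-1)-e$. By (\ref{cut}), it has at least $j(N-j)-(j+e)$ further pairs. Use as weights the lengths with $e'$ replaced by $0$. Then $T=jN+e(N-j)$ and $w=2+e$, so
\[
\Phi_{j}\geq(k-j)(\delta-1)-e+T-(j+e)(2+e)=\gamma+e(N-2j-3-e)\geq\gamma.
\]

Let $k\leq j\leq N-k$, and put $f=\min\{e,e'\}$. Applying (\ref{cut}) with $i=0$ if $f=e$, and with $i=N$ otherwise, we get $c_{j}\geq j(N-j)-(k+f)$. Use as weights the lengths with both $e$ and $e'$ replaced by $f$. Then $T=N(k+f)$ and $w=2+2f$, so
\[
\Phi_{j}\geq(k+f)(N-2-2f)=\gamma+f(\delta-1-2k-2f)\geq\gamma.
\]

Finally, let $N-k<j\leq N$. If $N$ is narrow, then $\beta_{N}=\beta_{0}$ on $[0,N]$. The cases already treated, applied at $N$, show that we can take $q=N$ in Lemma \ref{max}. Otherwise $e'=2k$. For $j<N$, give weight $2k$ to the $j$ pairs ending at $N$, and $0$ to the rest. This gives
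\[
\Phi_{j}\geq2k(j-c)\geq2k(\delta-4k)\geq\gamma.
\]
For $j=N\in J$, we have $\Phi_{N}\geq3k(\delta/2-4k)\geq\gamma$.

\medskip\textbf{Case 2.} (E) holds and $\delta<2k$, or (V) holds and $\delta<24k$

Since $\gamma>0$ and $C$ is large, $\delta$ is large. We find a $\gamma$-barrier at $p=0$; note that $\gamma\leq\delta^{2}$.

If $c\geq\delta^{3/2}$, take $\beta=0$. Only $(1/2+o(1))c$ pairs have length below $\sqrt{c}$, so $\Phi_{0}\geq c^{3/2}/3\geq\delta^{2}$.

If $3\delta\leq c<\delta^{3/2}$, take (\ref{bm}) with $m=\lceil3c/\delta\rceil$. Then $m=o(\delta)$ and $m^{2}=o(c)$, so both bounds in (\ref{bme}) are at least $(1/2-o(1))c\delta\geq\delta^{2}$.

If $c<3\delta$, consider (\ref{bm}) with $m=6$. The second bound in (\ref{bme}) exceeds $\delta^{2}$. Under (E), the first is at least $h(k-36)\geq k(\delta/2-36)$, and we are done. Suppose that (V) holds and $c\geq k+48$. In a placement of $E_{0}$, each end outside $[-5,6]$ contributes at least $N/2$ to the length of its pair. The $k$ disjoint pairs have at least $2k-12$ such ends, and the other pairs have at least $c-k-36\geq12$. So $\Phi_{0}\geq kN$.

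There remains (V) with $c\leq k+47$. Put $M=N-50$ and $\beta(i)=(|i|(M-|i|))_{+}$. Pairs with $u\leq0<v$ have length at least $M$, so $\Phi_{0}\geq kM$. Let $1\leq j<M$ and $b=(k-j)_{+}$. By (\ref{cut}), a placement of $E_{j}$ has at least $50j-c+2b$ pairs not lying in $[1,M]$. Each has length at least $M/2$, and at least $b$ of them have left end $\leq0$. Hence
\[
\Phi_{j}\geq\frac{M}{2}(50j-c+3b)\geq\frac{M}{2}(47j+3k-c)\geq kM\geq\gamma,
\]
as required.
\end{proof}

Write $Q(\mathbf{x})=\sum_{uv\in E(G)}(x_{u}-x_{v})^{2}$. For a nonempty proper subset $S$ of $V(G)$, let $\lambda(S)$ be the minimum of $Q$ over the unit vectors vanishing outside $S$. We now bound $\lambda(S)$ by Barta's test function argument.

\begin{theorem}\label{FK}
Let $1\leq k\leq\delta$, and let all vertices of $S$ have degree at least $\delta$. Suppose that one of the following holds:

(i) at least $k$ edges leave each nonempty $T\subseteq S$, and $\gamma=\gamma_{e}(k,\delta)$;

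(ii) $k$ disjoint edges leave each $T\subseteq S$ with $|T|\geq k$, and $\gamma=\gamma_{v}(k,\delta)$.

\noindent Then
\[
\lambda(S)\geq\frac{\gamma\pi^{2}}{4(|S|+8\delta)^{2}}.
\]
\end{theorem}

\begin{proof}
Let $s=|S|$ and $\lambda=\lambda(S)$. Since $\gamma\leq\delta^{2}$, we may assume that $\lambda<1$. Take a nonnegative minimizer $\mathbf{x}$, and label the vertices so that $S=[s]$ and $x_{1}\geq\cdots\geq x_{n}$. Then $(L\mathbf{x})_{v}=\lambda x_{v}$ on $S$, and $(L\mathbf{x})_{v}\leq0$ outside $S$.

Vertex $1$ has a neighbor with label at least $k$, so $\lambda x_{1}\geq x_{1}-x_{k}$. In particular, $x_{k}>0$ and $k\leq s$. Put $j_{0}=1$ in case (i) and $j_{0}=k$ in case (ii). Then
\[
y_{v}:=\min\{x_{v},x_{j_{0}}\}\geq(1-\lambda)x_{v}\quad\text{for all }v.
\]

Let $\varphi$ be given by Proposition \ref{key} for $J=[j_{0},s]$. Set $\theta=\pi/(2(s+7\delta))$ and
\[
F(\xi)=\cos\bigl(\theta(\xi+7\delta/2)\bigr)\quad\text{for }-7\delta/2\leq\xi\leq s+7\delta/2.
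\]
Extend $F$ by $1$ to the left and by $0$ to the right, and let $z_{v}=F(\varphi(v))$. The sequence $z_{v}$ is nonnegative and nonincreasing, $z_{1}>0$, and $z_{v}\leq\cos\theta v$ for $v\in[s]$.

Fix $j\in J$. Let $\bar{\varphi}$ agree with $\varphi$ on $[j+1-3\delta,j+3\delta]$ and keep its endpoint values outside this interval. We claim that $\Phi_{j}(\bar{\varphi})\geq\gamma$. If $E_{j}$ has at most $3\delta$ vertices on each side, then $\Phi_{j}(\bar{\varphi})=\Phi_{j}(\varphi)$ by (\ref{Phi}). Otherwise, say on the right, the placement in (\ref{Phi}) has a pair ending at $j+i$ for each $i\leq3\delta$. Its length is at least $(i-\delta)_{+}$, and so $\Phi_{j}(\bar{\varphi})\geq2\delta^{2}\geq\gamma$.

The values of $\bar{\varphi}$ lie within $7\delta/2$ of $j$, and there $-F'\geq\theta\sin\theta j$. Consequently,
\[
\sum_{uv\in E_{j}}|z_{u}-z_{v}|\geq\gamma\theta\sin\theta j\geq\gamma\theta^{2}\sum_{v=1}^{j}\cos\theta v\geq\gamma\theta^{2}\sum_{v=1}^{j}z_{v}.
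\]
It follows that
\begin{align*}
\lambda\langle\mathbf{x},\mathbf{z}\rangle&\geq\langle L\mathbf{x},\mathbf{z}\rangle=\sum_{j=1}^{s}(x_{j}-x_{j+1})\sum_{uv\in E_{j}}|z_{u}-z_{v}|\\
&\geq\gamma\theta^{2}\sum_{j\in J}(x_{j}-x_{j+1})\sum_{v=1}^{j}z_{v}=\gamma\theta^{2}\langle\mathbf{y},\mathbf{z}\rangle\geq\gamma\theta^{2}(1-\lambda)\langle\mathbf{x},\mathbf{z}\rangle.
\end{align*}
Thus $1/\lambda\leq1+4(s+7\delta)^{2}/(\pi^{2}\gamma)\leq4(s+8\delta)^{2}/(\pi^{2}\gamma)$.
\end{proof}

\section{\label{Pf}Proofs of inequalities (\ref{in1}), (\ref{in2}) and (\ref{in3})}

We use the following consequence of Menger's theorem: if a $k$-connected graph is split into two parts of size at least $k$, then $k$ disjoint edges join the parts.

\medskip
\begin{proof}[Proof of Theorem \ref{th1}]
Let $t=n\Delta-2e(G)$. Attach $\Delta-\deg(v)$ new pendant vertices to each vertex $v$, and let $Q$ and $\lambda$ refer to the enlarged graph. All vectors will vanish on the new vertices. If $\mathbf{x}$ is the positive unit eigenvector to $\mu=\mu(G)$, then $Q(\mathbf{x})=\Delta-\mu$. Assume that $x_{1}\geq\cdots\geq x_{n}$.

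Put $l=n$ in the edge-connected case and $l=n-k+1$ in the vertex-connected case. Theorem \ref{FK} applies to $S=[l-1]$ with $\delta=\Delta$. If $\Delta$ is even, an even number of edges leave each subset of $S$. So in the edge-connected case an odd $k$ may be replaced by $k+1$ in what follows.

Write $\mathbf{x}=\mathbf{y}+\mathbf{z}$, where $y_{v}=(x_{v}-x_{l})_{+}$ and $z_{v}=\min\{x_{v},x_{l}\}$. The differences of $\mathbf{y}$ and $\mathbf{z}$ along an edge never have opposite signs, so $Q(\mathbf{y})+Q(\mathbf{z})\leq Q(\mathbf{x})$. We claim that
\[
Q(\mathbf{z})\geq tx_{n}^{2}+\frac{k}{2}(x_{l}-x_{n})^{2}.
\]
The pendant edges give the first term, and the second vanishes if $l=n$. If $l<n$, take $k$ internally disjoint paths from $n$ to $1$ in $G$, and stop each at its first vertex in $[l]$. They have at most $2k$ edges altogether, and the Cauchy--Schwarz inequality along them gives the second term.

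The claim implies $x_{l}^{2}\leq(1/t+2/k)Q(\mathbf{z})$. Since $\Vert\mathbf{y}\Vert^{2}\leq Q(\mathbf{y})/\lambda(S)$, another use of the Cauchy--Schwarz inequality yields
\[
1\leq\bigl(\Vert\mathbf{y}\Vert+x_{l}\sqrt{n}\bigr)^{2}\leq\left(\frac{1}{\lambda(S)}+\frac{n}{t}+\frac{2n}{k}\right)(\Delta-\mu).
\]
Finally, $\gamma\leq k\Delta$, and so
\[
\frac{1}{\lambda(S)}+\frac{2n}{k}\leq\frac{4(n+8\Delta)^{2}+24n\Delta}{\pi^{2}\gamma}\leq\frac{4(n+11\Delta)^{2}}{\pi^{2}\gamma},
\]
which proves (\ref{in1}).
\end{proof}

\begin{proof}[Proof of (\ref{in2})]
Let $\mathbf{x}$ be an eigenvector to $a(G)$, with sign chosen so that $S=\{v:x_{v}>0\}$ has at most $n/2$ vertices. On $S$ we have $(L\mathbf{x}_{+})_{v}\leq a(G)x_{v}$, and so $\lambda(S)\leq a(G)$. Now apply Theorem \ref{FK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We distinguish two ranges of $n$.

\medskip\textbf{Case 1.} $n\geq2k$

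For integers $j$ and $v$, put $V(j)=\sin(\pi j/n)$ and
\[
z_{v}=V(v-1)-V(v)=-2\sin\frac{\pi}{2n}\cos\frac{\pi(2v-1)}{2n}.
\]
Then $z_{1}<\cdots<z_{n}$, and $z_{v}\geq z_{1}$ for every integer $v$. Label the vertices so that an eigenvector $\mathbf{x}$ to $a(G)$ is nondecreasing.

Let $1\leq j\leq n/2$, and for $r\in[k]$ put $i_{r}=\max\{1,j-k+r\}$. Since $n-i_{r}\geq k$, the set $[i_{r}]$ has at least $k$ neighbors outside itself. At least $k-(j-i_{r})\geq r$ of them exceed $j$. Hence we can choose successively distinct $v_{1},\ldots,v_{k}>j$ such that $v_{r}$ has a neighbor in $[i_{r}]$. Therefore
\begin{align*}
\sum_{uv\in E_{j}}|z_{u}-z_{v}|&\geq\sum_{r=1}^{k}(z_{j+r}-z_{j-k+r})\\
&=2V(j)-V(j+k)-V(j-k)=\left(2-2\cos\frac{\pi k}{n}\right)V(j).
\end{align*}
By symmetry, this also holds for $n/2<j<n$. Multiply by $x_{j+1}-x_{j}$ and sum over $j$. The left sides add up to $\langle L\mathbf{x},\mathbf{z}\rangle=a(G)\langle\mathbf{x},\mathbf{z}\rangle$, while $\sum_{j}(x_{j+1}-x_{j})V(j)=\langle\mathbf{x},\mathbf{z}\rangle>0$. This gives (\ref{in3}).

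\medskip\textbf{Case 2.} $k<n<2k$

The Laplacian eigenvalues of the complement of $G$ are at most $2(n-1-k)$, so $a(G)\geq2k-n+2$. If $n\leq2k-2$, this is at least $4$. If $n=2k-1$, it equals $3$, and $k/n\leq2/3$. Either way (\ref{in3}) holds.

\medskip
The product of $K_{k}$ and the path of order $r\geq2$ is $k$-connected. Its Laplacian eigenvalues are the sums of those of the factors, so its algebraic connectivity is $2-2\cos(\pi/r)$.
\end{proof}

\section{\label{Ex}A family of chains}

We now construct graphs matching (\ref{in1}) and (\ref{in2}). Chains of the first type below occur for $k\leq2$ in \cite{Liu,Zhu}, and belong to the chains of cliques studied in \cite{AbGh0}. Throughout, $k$ and $\Delta$ are fixed and $N=\Delta+1$.

Suppose that $k\leq\Delta-2$, and that $\Delta$ is odd or $k$ is even. Let $H$ be a set of $k$ directed edges of $K_{N}$ forming a star directed outwards, a matching, or a directed path. In the first two cases assume that $2k\leq\Delta$. Take copies $B_{1},\ldots,B_{r}$ of $K_{N}-H$. For each arc $ab\in H$ and each $i<r$, join the copy of $a$ in $B_{i}$ to the copy of $b$ in $B_{i+1}$.

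Next we add two end blocks. For even $k$, let $B_{0}$ be $K_{N}$ minus $k/2$ disjoint edges. For odd $k$, let $B_{0}$ be $K_{N+1}$ minus a path on $k+2$ vertices and a perfect matching on the other $\Delta-k$ vertices. In both cases $k$ vertices of $B_{0}$ have degree $\Delta-1$ and the rest have degree $\Delta$. Match the former to the $k$ heads of $H$ in $B_{1}$.

Let $B_{r+1}$ be a $k$-connected graph with minimum degree $k$ and maximum degree at most $k+1$, namely a Harary graph, or a path if $k=1$. Its order may be any number from $N$ to $2N-1$. For each arc of $H$, join its tail in $B_{r}$ to a vertex of $B_{r+1}$, using $k$ different vertices.

The resulting graph $G_{H}$ is irregular, has maximum degree $\Delta$, and can have any large order $n$. All its vertices outside $B_{r+1}$ have degree $\Delta$.

Every $B_{i}$ is $k$-connected. Indeed, $K_{N}$ minus the star is $K_{\Delta}$ with an added vertex of degree $\Delta-k\geq k$, and a graph of order $q$ whose complement consists of disjoint paths is $(q-3)$-connected. Consecutive blocks are joined by $k$ edges, which are disjoint if $H$ is a matching or a path. Hence $G_{H}$ is always $k$-edge-connected, and in these two cases it is $k$-connected.

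Let $\sigma_{a}$ be the outdegree minus the indegree of $a$ in $H$, and put $\gamma_{H}=kN-\sum_{a}\sigma_{a}^{2}$. For the star, the matching and the path, $\gamma_{H}$ equals, respectively,
\[
k(\Delta-k),\qquad k(\Delta-1),\qquad k(\Delta+1)-2.
\]

\begin{proposition}\label{ex}
\[
\Delta-\mu(G_{H})\leq\frac{\gamma_{H}\pi^{2}}{4n^{2}}+O(n^{-3}).
\]
\end{proposition}

\begin{proof}
Let $\theta=\pi/(2r)$. Define $\mathbf{x}$ to be $1$ on $B_{0}$, $0$ on $B_{r+1}$, and $\cos(\theta(i+\sigma_{a}/N))$ at the copy of $a$ in $B_{i}$ for $i\in[r]$. Since $\mathbf{x}$ vanishes at all vertices of degree below $\Delta$, the Rayleigh principle gives $\Delta-\mu(G_{H})\leq Q(\mathbf{x})/\Vert\mathbf{x}\Vert^{2}$.

From $\sum_{a}\sigma_{a}=0$ and $\sum_{ab\in H}(\sigma_{a}-\sigma_{b})=\sum_{a}\sigma_{a}^{2}$, we get
\[
\sum_{ab\in E(K_{N}-H)}\left(\frac{\sigma_{b}-\sigma_{a}}{N}\right)^{2}+\sum_{ab\in H}\left(1+\frac{\sigma_{b}-\sigma_{a}}{N}\right)^{2}=\frac{\gamma_{H}}{N}.
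\]
So, for $1\leq i<r$, the edges inside $B_{i}$ and those from $B_{i}$ to $B_{i+1}$ contribute $(\gamma_{H}/N)\theta^{2}\sin^{2}\theta i+O(\theta^{3})$ to $Q(\mathbf{x})$. The remaining edges contribute $O(\theta^{2})$. Thus
\[
Q(\mathbf{x})=\frac{\gamma_{H}\theta^{2}}{N}\left(\frac{r}{2}+O(1)\right),\qquad\Vert\mathbf{x}\Vert^{2}=N\left(\frac{r}{2}+O(1)\right).
\]
As $n=rN+O(1)$, the assertion follows.
\end{proof}

Theorem \ref{th1} and Proposition \ref{ex}, applied to the star with $k^{\ast}$ arcs and to the matching with $k$ arcs, give Corollary \ref{cor}.

For the sharpness of Theorem \ref{th2}, put $\Delta=\delta$ and replace $B_{0}$ and $B_{r+1}$ by cliques of order between $N$ and $2N$. No parity condition is then needed. Use the same vector with $\theta=\pi/r$ and with value $-1$ on $B_{r+1}$. Its entries have sum $O(1)$, so after subtracting the mean the same computation gives
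\[
a(G)\leq\gamma_{H}\pi^{2}/n^{2}+O(n^{-3}).
\]
Hence $k(\delta-k)$ and $k(\delta-1)$ are best possible.

For the other two values of $\gamma$, take $r$ copies of $K_{\delta+1}$ in a row, with value $\cos(\pi i/r)$ on the $i$th copy. Joining consecutive copies by $k$ disjoint edges gives a $k$-connected graph with $a(G)\leq(1+o(1))k(\delta+1)\pi^{2}/n^{2}$. If $\delta/2<k\leq\delta$, we may instead insert between consecutive copies a vertex with $k$ neighbors in each, and give it the average of the two values. This graph is $k$-edge-connected, has minimum degree $\delta$, and satisfies $a(G)\leq(1+o(1))k(\delta/2+1)\pi^{2}/n^{2}$. The proof of Theorem \ref{th2} is complete.

Taking $H$ to be a path shows likewise that $\gamma_{v}$ in (\ref{in1}) is best possible up to a factor $1+O(1/\Delta)$, for all $k\leq\Delta-2$ with $k^{\ast}=k$. For edge connectivity $k>\Delta/2$, these examples determine the best coefficient in (\ref{in1}) only up to a factor $2+O(1/\Delta)$, and we leave its exact value open.

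\end{document}
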